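\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\parag}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\barr}{\mathcal{B}}
\newcommand{\err}{\mathcal{E}}

\title{Arboreal Ants and Slime Mold:\\ Convergence and Non-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garg, Shiragur, Gordon and Charikar modeled the trails of arboreal ants by a bidirectional flow guided by an evaporating pheromone. They proved that on two parallel paths the dynamics finds the path of minimum leakage, or the shortest path if the flow is increasing, and conjectured the same for all graphs. We disprove all three cases of this conjecture, for every evaporation rate and on an open set of initial states. We then view the model as a damped iteration with hidden variables, in the way Straszak and Vishnoi viewed the dynamics of a slime mold. This gives the first convergence theorems beyond two parallel paths. If evaporation is slow enough for the instance, the ants find the path of minimum leakage in every directed graph whose cycles leak. If in addition the flow grows slowly and nothing leaks, they find the shortest path in every acyclic graph.
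\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\parag{Trails of arboreal ants.}
Turtle ants forage on the graph formed by the branches and vines of a forest canopy. No ant knows this graph, yet the trails of a colony approximately minimize the number of junctions \cite{CMANG21}. To explain this, Garg, Shiragur, Gordon and Charikar \cite{GSGC23} proposed a dynamical system on a directed graph. One flow of ants enters at a source $s$ and moves along the edges. Another enters at a destination $d$ and moves against them. At each vertex a fraction of the ants leaks out, and the rest split in proportion to the pheromone on the available edges. If $f$ and $b$ are the two edge flows, the pheromone is updated by
\begin{equation}\label{eq:update}
p(t+1)=\delta\,\bigl(p(t)+f(t)+b(t)\bigr),\qquad \delta\in(0,1).
\end{equation}

For two parallel paths, \cite{GSGC23} proves three results. With constant inflow, the dynamics converges to the path of minimum leakage. Without leakage, it converges to the shortest path if the inflow grows multiplicatively, and also if it grows additively. The same behavior appeared in all their simulations on random graphs and grids, and they conjectured that the three results hold for general graphs.

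\parag{The slime mold as a damped algorithm.}
The slime mold \emph{Physarum polycephalum} also finds shortest paths. In the discrete version of its standard model \cite{TKN07}, edge weights evolve by
\begin{equation}\label{eq:physarum}
w(t+1)=(1-h)\,w(t)+h\,|q(t)|,
\end{equation}
where $q(t)$ is the electrical flow for the conductances $w(t)$. Straszak and Vishnoi \cite{SV16} observed that \eqref{eq:physarum} is the projection of a system with twice as many variables. The hidden variable is a running average of the flows $q(t)$, which is itself feasible and is dominated by $w(t)$. This identifies \eqref{eq:physarum} with a damped form of iteratively reweighted least squares (IRLS). It also bounds the ratios $|q_e|/w_e$, so that a logarithmic barrier proves convergence for small $h$.

\parag{Ants vs.\ Physarum.}
With $h=1-\delta$ and $w=hp/\delta$, the rule \eqref{eq:update} becomes \eqref{eq:physarum} with $f+b$ in place of $|q|$. Thus evaporation plays the role of a step size, and one should ask whether this step size has to depend on the graph. Our first result shows that no step size works for all graphs, so the conjecture is false. It is proved in Section~\ref{sec:example}.

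\begin{theorem}[Informal]\label{thm:main1}
For every $\delta\in(0,1)$ and $L\ge4$ there is a graph whose unique optimal path has $3$ edges, but on which the ants converge to a path with $L$ edges. This happens in all three settings of the conjecture, from the state with unit pheromone on all edges and no ants inside the graph, and from all nearby states.
\end{theorem}

Our second result shows that damping restores convergence. The precise statements are Theorems~\ref{thm:leak} and~\ref{thm:growth}.

\begin{theorem}[Informal]\label{thm:main2}
Fix a directed graph with a unique optimal path, and start from any state with positive pheromone on that path.
\begin{enumerate}
\item Suppose the inflow is constant and every cycle leaks. If $1-\delta$ is small enough, the ants converge to the path of minimum leakage.
\item Suppose the graph is acyclic, nothing leaks, and the inflow grows additively or by a factor close enough to $1$. If $1-\delta$ is small enough, the ants converge to the shortest path.
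\end{enumerate}
The thresholds do not depend on the initial state.
\end{theorem}

The flows of the ants do not come from an energy minimization, and they react to the pheromone with a delay. The main new ingredient in Theorem~\ref{thm:main2} replaces the energy: for a suitably weighted barrier, the contribution of each vertex is controlled by the square of a signed hidden variable (Lemma~\ref{lem:inner}).

\section{Related Work}

\parag{Ant dynamics.}
The model of \cite{GSGC23} builds on \cite{CGN18}. To our knowledge, the theorems of \cite{GSGC23} for two parallel paths are the only earlier convergence results for it. That paper also has negative results, but they concern one-directional flow or non-linear decision rules. Theorem~\ref{thm:main1} concerns the unmodified model.

In a different family of models, ants perform random walks one after another and the pheromone does not evaporate. Kious, Mailler and Schapira \cite{KMS22} proved that one such process finds geodesics in series-parallel graphs; see \cite{KMS21,MV26,AM26} for variants. Our counterexample is built on an \emph{ant mill}, a group of ants following one another around a cycle. Mills also arise in the reinforced walk of \cite{EFR19}, where the walker itself is trapped. Our mill captures only a finite amount of flow, and its effect is to block a path for all later ants.

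\parag{Physarum dynamics.}
Convergence of the Physarum model to the shortest path was proved in \cite{BMV12}, and its discretization was analyzed in \cite{BBDKM13}. Logarithmic barriers supported on an optimal solution come from this line of work. From \cite{SV16} we take the plan of the proof: lift to averaged flows, use their feasibility to bound the relative change of the weights, and absorb the second order terms of the barrier by damping. No theorem from these papers is used as a black box.

\section{Preliminaries}

\parag{Notation for graphs and sequences.}
Let $G=(V,E)$ be a directed graph on $n$ vertices, in which no edge enters $s$ and no edge leaves $d$. The other vertices are called \emph{inner}. Each inner vertex has a leakage $l_v\in[0,1]$, and we put $a_v=1-l_v$. The \emph{survival} of an $s$--$d$ walk is the product of $a_v$ over its inner vertices, with multiplicity. Its leakage is one minus its survival. A path has no repeated vertices, and $|Q|$ is the number of edges of a path $Q$. We write $\Delta z(t)=z(t+1)-z(t)$, and often omit the argument $t$.

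\subsection{The ant dynamics}
A state consists of pheromone levels $p_e\ge0$ and vertex flows $f_v,b_v\ge0$. Define
\[
P_u^+=\sum_{v}p_{uv},\qquad P_v^-=\sum_u p_{uv},\qquad
\pi^+_{uv}=\frac{p_{uv}}{P_u^+},\qquad \pi^-_{uv}=\frac{p_{uv}}{P_v^-}.
\]
The edge flows, and the total flows arriving at a vertex, are
\[
f_{uv}=\pi^+_{uv}f_u,\qquad b_{uv}=\pi^-_{uv}b_v,\qquad
\hat f_v=\sum_u f_{uv},\qquad \hat b_u=\sum_v b_{uv}.
\]
The pheromone evolves by \eqref{eq:update}, and at inner vertices
\[
f_v(t+1)=a_v\hat f_v(t),\qquad b_v(t+1)=a_v\hat b_v(t).
\]
An edge with $p_e(0)=0$ is never used. We delete such edges and assume $p(0)>0$. Ants with no edge to take are lost, and a quotient whose denominator is an empty sum is read as $0$.

The inflows are prescribed in one of three regimes, where $F,B>0$:
\begin{itemize}
\item[(R1)] $f_s(t)=F$ and $b_d(t)=B$;
\item[(R2)] $l\equiv0$, $f_s(t)=F\alpha^t$ and $b_d(t)=B\alpha^t$, with $\alpha>1$;
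\item[(R3)] $l\equiv0$, $f_s(t)=F+\kappa t$ and $b_d(t)=B+\kappa t$, with $\kappa>0$.
\end{itemize}
An $s$--$d$ path is \emph{optimal} if it has minimum leakage in (R1), and if it is shortest in (R2) and (R3). The dynamics \emph{converges to} a path $Q$ if $\pi_e^\pm(t)\to1$ for all $e\in Q$.

\begin{conjecture}[{\cite[Conjecture 1]{GSGC23}}]\label{conj}
In each regime and for every graph, if the optimal path $Q^\star$ is unique and initially has positive pheromone on all its edges, then the dynamics converges to $Q^\star$.
\end{conjecture}

Reversing all edges and exchanging $s$ with $d$ exchanges the two flows. This is what we mean by \emph{symmetry}.

\subsection{The multiplicative form}
We call the following four quantities \emph{rates}:
\[
\phi_u=\frac{f_u}{P_u^+},\qquad \beta_v=\frac{b_v}{P_v^-},\qquad
\rho_v=\frac{\hat f_v}{P_v^-}=\sum_u\pi^-_{uv}\phi_u,\qquad
\sigma_u=\frac{\hat b_u}{P_u^+}=\sum_v\pi^+_{uv}\beta_v .
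\]
In terms of them, \eqref{eq:update} gives
\begin{equation}\label{eq:mult}
\frac{p_{uv}(t+1)}{p_{uv}(t)}=\delta(1+\phi_u+\beta_v),\quad
\frac{\pi^+_{uv}(t+1)}{\pi^+_{uv}(t)}=\frac{1+\phi_u+\beta_v}{1+\phi_u+\sigma_u},\quad
\frac{\pi^-_{uv}(t+1)}{\pi^-_{uv}(t)}=\frac{1+\phi_u+\beta_v}{1+\rho_v+\beta_v}.
\end{equation}
In particular $\delta^{-t}p_e(t)$ is non-decreasing.

\parag{Step size and constants.}
In Sections~\ref{sec:hidden}--\ref{sec:growth} we put $h=\alpha-\delta$, with $\alpha=1$ in (R1) and (R3). Positive constants $c,C$, and the constants in $O(\cdot)$, depend only on $G,l,F,B$. We assume that $h\le 1/2$ is small in terms of these data. Since $G$ has finitely many subgraphs, the deletion of edges above does not affect this convention.

The constants in $O_*(\cdot)$ may depend on everything except time. Estimates at time $t$ are asserted for all large $t$, and the threshold may also depend on everything. In a sum over $t<N$, the earlier times contribute $O_*(1)$.

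\section{Ants vs Physarum}\label{sec:hidden}

In this section we lift the ant dynamics to a larger space and deduce that all rates are of the order of the step size.

\subsection{Ant dynamics and hidden variables}
The pheromone does not record which flow deposited it. We restore this information by setting $x(0)=y(0)=p(0)/2$ and
\[
x_e(t+1)=\delta\,(x_e(t)+f_e(t)),\qquad y_e(t+1)=\delta\,(y_e(t)+b_e(t)).
\]
Then $p=x+y$ at all times. Put $X_v=\sum_u x_{uv}$ and $Y_v=\sum_w y_{vw}$, so that
\begin{equation}\label{eq:XY}
X_v(t+1)=\delta\,(X_v+\hat f_v),\qquad Y_v(t+1)=\delta\,(Y_v+\hat b_v).
\end{equation}
As for Physarum, the hidden variables inherit the conservation law of the flows, here with a delay of one step.

\begin{fact}\label{fact:hidden}
Let $v$ be an inner vertex with both incoming and outgoing edges. Then
\[
\sum_w x_{vw}(t)=a_vX_v(t-1)+O_*(\delta^t),\qquad
\sum_u y_{uv}(t)=a_vY_v(t-1)+O_*(\delta^t).
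\]
Consequently,
\begin{equation}\label{eq:totals}
P_v^-(t)=X_v(t)+a_vY_v(t-1)+O_*(\delta^t),\qquad
P_v^+(t)=a_vX_v(t-1)+Y_v(t)+O_*(\delta^t).
\end{equation}
\end{fact}

\begin{proof}
For $t\ge1$, both $\sum_w x_{vw}(t)$ and $a_vX_v(t-1)$ satisfy $z(t+1)=\delta(z(t)+a_v\hat f_v(t-1))$. So their difference is a constant multiple of $\delta^t$. The second identity is symmetric.
\end{proof}

The corresponding quantities at the terminals are
\[
\bar X(t)=\sum_{\tau<t}\delta^{t-\tau}f_s(\tau),\qquad
\bar Y(t)=\sum_{\tau<t}\delta^{t-\tau}b_d(\tau).
\]
They differ from $\sum_v x_{sv}$ and $\sum_u y_{ud}$ by $O_*(\delta^t)$. In every regime, $f_s/\bar X$ and $b_d/\bar Y$ tend to $h/\delta$.

\subsection{A technical lemma}
The next lemma plays the role of the bound on $|q_e|/w_e$ in \cite{SV16}. It holds however little pheromone a vertex carries.

\begin{lemma}\label{lem:rates}
Suppose that every directed cycle has a vertex of positive leakage. Then all rates are $O(h)$.
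\end{lemma}

\begin{proof}
By symmetry, and since $\rho_v$ is an average of values $\phi_u$, it suffices to bound $\phi$. As $P_s^+\ge\bar X$, we have $\phi_s\le3h$ for large $t$. Let $U$ be the set of inner vertices with $\delta^{-t}P_v^+(t)\to\infty$. This sequence is multiplied by at least $1+\phi_v$ in each step, so $\phi_v\to0$ for inner $v\notin U$.

For $v\in U$ we have
\begin{equation}\label{eq:transfer}
\phi_v(t+1)=\sum_u W_{uv}(t)\phi_u(t),\qquad
W_{uv}(t)=\frac{a_v\,p_{uv}(t)}{P_v^+(t+1)}.
\end{equation}
Since $Y_v(t-1)\le\delta^{-2}Y_v(t+1)$, \eqref{eq:totals} gives $a_vP_v^-(t)\le4P_v^+(t+1)+O_*(\delta^t)$. Hence there is $t_0$ such that, for $t\ge t_0$, all these weights are at most $5$ and $\phi_u\le3h$ outside $U$.

Consider walks $v_0,\dots,v_k$ with $v_1,\dots,v_k\in U$. If such a walk starts at time $t\ge t_0$, give it the weight $\prod_{j<k}W_{v_jv_{j+1}}(t+j)$. When $v_0=v_k=v$ this weight equals
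\[
\frac{P_v^+(t)}{P_v^+(t+k)}\prod_{j<k}a_{v_{j+1}}\,\pi^+_{v_jv_{j+1}}(t+j).
\]
A closed walk decomposes into cycles. So there is $\lambda\in(0,1)$, depending only on $G$ and $l$, such that the product of the $a_v$ along a closed walk of length $k$ is at most $\lambda^{2k}$. We may assume $\delta\ge\lambda$. The products of the $\pi^+$ sum to at most $1$ over all walks of length $k$ from $v$. Thus the closed walks of length $k$ at $v$, started at a given time, have total weight at most $\delta^{-k}\lambda^{2k}\le\lambda^k$.

Cutting at last visits writes any walk as a path with a closed walk, possibly empty, inserted at each vertex. For a given path and total length $k$, there are at most $(k+1)^n$ choices for the lengths of these closed walks. Hence all walks of length $k$ started at a given time have total weight at most $C(k+1)^n\lambda^k$. Now expand \eqref{eq:transfer} backwards until a vertex outside $U$ or the time $t_0$ is reached. This gives
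\[
\phi_v(t)\le3h\sum_{k\ge1}C(k+1)^n\lambda^k+O_*(t^n\lambda^t)=O(h).\qedhere
\]
\end{proof}

Under the hypothesis of the lemma, \eqref{eq:mult} gives $P_v^\pm(t+1)=(1+O(h))P_v^\pm(t)$ and
\begin{equation}\label{eq:log}
\Delta\ln\pi^+_{uv}=(1+O(h))(\beta_v-\sigma_u),\qquad
\Delta\ln\pi^-_{uv}=(1+O(h))(\phi_u-\rho_v).
\end{equation}

\section{Convergence to the Path of Minimum Leakage}\label{sec:leak}

This section proves the first part of Theorem~\ref{thm:main2}.

\begin{theorem}\label{thm:leak}
Assume {\rm(R1)}. Suppose that every directed cycle has a vertex of positive leakage, and that the optimal path $Q^\star$ is unique and has survival $A>0$. There is $h_0=h_0(G,l,F,B)>0$ such that, if $1-\delta\le h_0$, then for every initial state with positive pheromone on $Q^\star$,
\[
\sum_{t=0}^\infty\ \sum_{e\in Q^\star}\bigl(2-\pi_e^+(t)-\pi_e^-(t)\bigr)<\infty .
\]
In particular, the dynamics converges to $Q^\star$.
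\end{theorem}

Thus only a finite amount of flow ever strays from $Q^\star$. Vertices without leakage, which \cite{GSGC23} uses to encode edge lengths, are allowed. If all inner vertices have the same leakage in $(0,1)$, the theorem applies to every directed graph with a unique shortest path.

\parag{Notation and simple facts.}
Let $Q^\star$ have vertices $s=v_0,\dots,v_m=d$ and edges $e_i=v_{i-1}v_i$. If all ants follow $Q^\star$, the flows on $e_i$ are
\[
f_i^\star=F\prod_{1\le j<i}a_{v_j},\qquad b_i^\star=B\prod_{i\le j<m}a_{v_j}.
\]
Put $k_i=f_i^\star/b_i^\star$. Then $k_1=F/(AB)$, $k_m=AF/B$ and $k_{i+1}=a_{v_i}^2k_i$. We follow three quantities:
\begin{align*}
\barr(t)&=\sum_{i=1}^m\Bigl((1+k_i)\ln\pi^+_{e_i}+(1+k_i^{-1})\ln\pi^-_{e_i}\Bigr),\\
\err(t)&=\err^+(t)+\err^-(t),\qquad\text{where }\ \err^\pm(t)=\sum_{i=1}^m(1-\pi^\pm_{e_i}),\\
D(t)&=\sum_{i=1}^m\Bigl(|\hat f_{v_i}-f_i^\star|+|\hat b_{v_{i-1}}-b_i^\star|
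+\bigl|\tfrac h\delta X_{v_i}-f_i^\star\bigr|+\bigl|\tfrac h\delta Y_{v_{i-1}}-b_i^\star\bigr|\Bigr).
\end{align*}
The barrier satisfies $\barr\le0$. By \eqref{eq:XY}, both $|\Delta X_{v_i}|$ and $|\Delta Y_{v_{i-1}}|$ are at most $D$.

\begin{lemma}\label{lem:transport}
For every $N$,
\begin{gather}
\sum_{t<N}D\le C\sum_{t<N}\err+O_*(1),\label{eq:D}\\
\sum_{t<N}(AF-\hat f_d)\ge c\sum_{t<N}\err^+-O_*(1),\qquad
\sum_{t<N}(AB-\hat b_s)\ge c\sum_{t<N}\err^--O_*(1).\label{eq:loss}
\end{gather}
\end{lemma}

\begin{proof}
By symmetry we treat only the forward flow. Given the ratios $\pi^+(t)$ it evolves linearly, so we may decompose it according to the walk followed so far. Note that a shift of time by at most $m$ changes a sum of terms $1-\pi_e^+(t)$ by $O(1)$.

For $t\ge m$, the part of $\hat f_{v_i}(t)$ that came from $s$ along $Q^\star$ is $f_i^\star\prod_{j\le i}\pi^+_{e_j}(t-i+j)$. It differs from $f_i^\star$ by at most $F\sum_{j\le i}(1-\pi^+_{e_j}(t-i+j))$. The remaining part was present initially or has left $Q^\star$ at some point. The flow from $s$ that first leaves $Q^\star$ at time $\tau$ is at most $F\err^+(\tau)$. Since every cycle leaks, one unit of flow contributes at most $C$ to the sum of all later edge flows. Hence $\sum_{t<N}|\hat f_{v_i}-f_i^\star|\le C\sum_{t<N}\err^++O_*(1)$.

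The sequence $z=\frac h\delta X_{v_i}-f_i^\star$ satisfies $z(t+1)=(1-h)z(t)+h(\hat f_{v_i}(t)-f_i^\star)$. So $\sum_{t<N}|z|\le\sum_{t<N}|\hat f_{v_i}-f_i^\star|+O_*(1)$, and \eqref{eq:D} follows.

An $s$--$d$ walk other than $Q^\star$ is either another path or contains a cycle. So its survival is at most $(1-\nu)A$, for some $\nu=\nu(G,l)>0$. Of the flow released at time $\tau$, the amount that ever reaches $d$ is therefore at most
\[
AF\Bigl(1-\nu\Bigl(1-\prod_{j=1}^m\pi^+_{e_j}(\tau+j-1)\Bigr)\Bigr)
\le AF-\frac{\nu AF}{m}\sum_{j=1}^m\bigl(1-\pi^+_{e_j}(\tau+j-1)\bigr).
\]
Summing over $\tau<N$ gives \eqref{eq:loss}.
\end{proof}

\parag{Analysis of the barrier.}
By Lemma~\ref{lem:rates}, $|\beta_v-\sigma_u|\le Ch(1-\pi^+_{uv})$ and $|\phi_u-\rho_v|\le Ch(1-\pi^-_{uv})$. We insert \eqref{eq:log} into the barrier and group the terms by vertex:
\begin{equation}\label{eq:split}
\Delta\barr\ge\sum_{i=0}^m\Gamma_i-Ch^2\err .
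\end{equation}
The terminal terms are
\begin{align*}
\Gamma_0&=(1+k_1^{-1})\phi_s-(1+k_1)\sigma_s=(1+k_1)\,\frac{AB-\hat b_s}{P_s^+},\\
\Gamma_m&=(1+k_m)\beta_d-(1+k_m^{-1})\rho_d=(1+k_m^{-1})\,\frac{AF-\hat f_d}{P_d^-},
\end{align*}
and for $0<i<m$,
\[
\Gamma_i=(1+k_i)\beta_{v_i}+(1+k_{i+1}^{-1})\phi_{v_i}-(1+k_i^{-1})\rho_{v_i}-(1+k_{i+1})\sigma_{v_i}.
\]
We show that the terminals push the barrier up at first order in $h$, while the inner vertices can pull it down only at second order.

\begin{lemma}\label{lem:terminal}
For every $N$, $\ \sum_{t<N}(\Gamma_0+\Gamma_m)\ge ch\sum_{t<N}\err-Ch^2\sum_{t<N}D-O_*(1)$.
\end{lemma}

\begin{proof}
Write $P=P_s^+$, $P_\infty=\delta(F+AB)/h$, $g=AB-\hat b_s$ and $z=\Delta P/P=O(h)$. The update $P(t+1)=\delta(P+F+\hat b_s)$ says that $\delta g=h(P_\infty-P)-\Delta P$. Using $\ln(1+z)\ge z-z^2$, we get
\[
\delta g\Bigl(\frac1P-\frac1{P_\infty}\Bigr)
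=\frac{h(P_\infty-P)^2}{PP_\infty}+\frac{\Delta P}{P_\infty}-z
\ge\Delta\Bigl(\frac P{P_\infty}-\ln P\Bigr)-z^2 .
\]
The function $P/P_\infty-\ln P$ is bounded below. Moreover $P=\delta F/h+Y_s+O_*(\delta^t)$. So $P\ge c/h$ and $|\Delta P|\le D+O_*(\delta^t)$, which gives $z^2\le Ch|z|\le Ch^2D+O_*(\delta^t)$. Therefore
\[
\sum_{t<N}\frac gP\ge\frac1{P_\infty}\sum_{t<N}g-Ch^2\sum_{t<N}D-O_*(1).
\]
Apply \eqref{eq:loss} and add the symmetric estimate at $d$.
\end{proof}

\begin{lemma}\label{lem:inner}
For $0<i<m$ and every $N$, $\ \sum_{t<N}\Gamma_i\ge-Ch^2\sum_{t<N}D-O_*(1)$.
\end{lemma}

\begin{proof}
We drop the subscript $v_i$. Note that $a>0$, and put
\[
r=ak_i,\quad S=X+Y,\quad I=X+aY,\quad J=aX+Y,\quad Z=X-rY,\quad q=\hat f-r\hat b .
\]
We have $I,J\ge aS$. Since $r=f_i^\star/b_{i+1}^\star$, we also have $|q|\le CD$.

By \eqref{eq:XY}, the increments of $\delta^{-t}S$ are $\delta^{-t}(\hat f+\hat b)$. If they are summable, then so are the four rates at $v_i$, because $P^\pm(t)\ge\delta^tP^\pm(0)$. The lemma holds in that case, so assume $\delta^t/S\to0$.

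Now \eqref{eq:totals} gives $P^\pm\le3S$, and Lemma~\ref{lem:rates} gives $\hat f+\hat b\le ChS$. We claim that
\begin{equation}\label{eq:xi}
\xi:=\frac{|\Delta X|+|\Delta Y|+|q|}{S}\le Ch\min(1,D).
\end{equation}
The bound $\xi\le Ch$ follows from \eqref{eq:XY}, and it proves the claim when $D>f_i^\star/2$. Otherwise $S\ge X\ge\delta f_i^\star/(2h)$, and the numerator is at most $CD$.

The rates are bounded. So replacing $\phi(t),\beta(t)$ by $\phi(t+1),\beta(t+1)$ in $\Gamma_i(t)$ changes the sum by $O_*(1)$. The four rates that then appear are
\[
\beta(t+1)=\frac{a\hat b(t)}{P^-(t+1)},\quad
\phi(t+1)=\frac{a\hat f(t)}{P^+(t+1)},\quad
\rho(t)=\frac{\hat f(t)}{P^-(t)},\quad
\sigma(t)=\frac{\hat b(t)}{P^+(t)}.
\]
By \eqref{eq:totals}, $P^-(t)$ and $P^-(t+1)$ equal $I(t)$, and $P^+(t)$ and $P^+(t+1)$ equal $J(t)$, up to a relative error $O(\xi(t-1)+\xi(t))+O_*(\delta^t/S)$. Replacing the denominators by $I$ and $J$ thus costs at most
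\[
Ch^2\bigl(D(t-1)+D(t)\bigr)+O_*\bigl(\delta^t(\hat f+\hat b)/S^2\bigr).
\]
The last term is summable, since $\delta^t(\hat f+\hat b)/S^2\le-2\,\Delta(\delta^t/S)$.

As $k_i=r/a$ and $k_{i+1}=ar$, what remains of $\Gamma_i$ is
\[
\frac{(a+r)\hat b}{I}+\frac{(1+ar)\hat f}{rJ}-\frac{(a+r)\hat f}{rI}-\frac{(1+ar)\hat b}{J}
=\frac qr\Bigl(\frac{1+ar}{J}-\frac{a+r}{I}\Bigr)
=\frac{1-a^2}{r}\cdot\frac{Zq}{IJ}.
\]
Finally, $Z(t+1)=\delta(Z+q)$, while $I(t+1)\ge\delta I$ and $J(t+1)\ge\delta J$. Together with \eqref{eq:xi} this gives
\[
\frac{2Zq}{IJ}\ \ge\ \Delta\Bigl(\frac{Z^2}{IJ}\Bigr)-\frac{q^2}{IJ}
\ \ge\ \Delta\Bigl(\frac{Z^2}{IJ}\Bigr)-Ch^2D .
\]
Sum over $t$, using $Z^2/(IJ)\ge0$ and $a\le1$.
\end{proof}

\parag{Convergence proof.}

\begin{proof}[Proof of Theorem~\ref{thm:leak}]
Sum \eqref{eq:split} over $t<N$, and apply Lemmas~\ref{lem:terminal} and~\ref{lem:inner} and then \eqref{eq:D}. We obtain
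\[
0\ge\barr(N)\ge(ch-Ch^2)\sum_{t<N}\err(t)-O_*(1).
\]
For $h<c/C$ this bounds $\sum_{t<N}\err(t)$ uniformly in $N$.
\end{proof}

\section{Convergence to the Shortest Path}\label{sec:growth}

We turn to the second part of Theorem~\ref{thm:main2}.

\begin{theorem}\label{thm:growth}
Assume {\rm(R2)} or {\rm(R3)}, and let $G$ be acyclic with a unique shortest path $Q^\star$. There is $h_0=h_0(G,F,B)>0$ such that, if $h=\alpha-\delta\le h_0$, the dynamics converges to $Q^\star$ from every initial state with positive pheromone on $Q^\star$.
\end{theorem}

Here the advantage of $Q^\star$ is proportional to the growth rate of the inflow. This can be far smaller than $h$, and in (R3) it tends to zero. We therefore need to bound the errors in terms of the growth rate as well.

\parag{Notation and simple facts.}
Let $\gamma(t)=\alpha-1$ and $\theta=F/(F+B)$ in (R2). Let $\gamma(t)=1/(t+1)$ and $\theta=1/2$ in (R3). In both cases $\gamma\le h$ for large $t$, $\gamma(t+1)/\gamma(t)\to1$ and $\sum_t\gamma=\infty$. An exponentially decaying term is $o(\gamma)$, and a term that is $o(\gamma)$ is eventually smaller than $h^2\gamma$. Put
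\[
\bar P=\bar X+\bar Y,\qquad \bar z=\bar X/\bar P,\qquad
\bar\phi=f_s/\bar P,\qquad \bar\beta=b_d/\bar P .
\]
Summing the series for $\bar X$ and $\bar Y$ shows that $\bar z\to\theta$, $\bar\phi\to\theta h/\delta$, $\bar\beta\to(1-\theta)h/\delta$ and
\begin{equation}\label{eq:ref}
\Delta\bar X/\bar P=\theta\gamma+o(\gamma),\qquad
\Delta\bar Y/\bar P=(1-\theta)\gamma+o(\gamma).
\end{equation}
Since $G$ is acyclic, every flow at a time $t\ge n$ is at most $n(f_s(t)+b_d(t))$. Hence $P_v^\pm\le C\bar P$. Call a vertex or edge \emph{live} if it lies on an $s$--$d$ path.

\begin{lemma}\label{lem:live}
If $e$ is live, then $\delta^t/p_e(t)$ decays exponentially. If $e$ is not live and enters (respectively leaves) a live vertex, then $\pi_e^-$ (respectively $\pi_e^+$) decays exponentially.
\end{lemma}

\begin{proof}
We show along a topological order that $\liminf\phi_v>0$ for live $v\ne d$. For $s$ this follows from $P_s^+\le C\bar P$. Let $v\neq s$ be live. If $uv$ is not live, then $u$ is not reachable from $s$, so $\phi_u=0$ for $t\ge n$. Comparing $uv$ with a live edge into $v$ in \eqref{eq:mult}, we see that $\pi^-_{uv}$ decays exponentially. Hence $\liminf\rho_v>0$.

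If $v$ is inner, \eqref{eq:totals} gives $P_v^+(t)\le4P_v^-(t+1)+O_*(\delta^t)$. With Lemma~\ref{lem:rates} this yields $P_v^+(t+1)=O_*(P_v^-(t))$. So $\phi_v(t+1)=\rho_v(t)P_v^-(t)/P_v^+(t+1)$ is bounded away from zero, which completes the induction. The first claim now follows from \eqref{eq:mult}, and the claim about $\pi^+$ is symmetric.
\end{proof}

\parag{Analysis of the rates.}
With maxima taken over live edges $uv$, define
\[
\omega=\frac1h\max\bigl(|\phi_u-\bar\phi|+|\beta_v-\bar\beta|\bigr),\qquad
\chi=\max\Bigl|\frac{x_{uv}}{p_{uv}}-\bar z\Bigr| .
\]

\begin{lemma}\label{lem:flat}
We have $\omega,\chi=O(\gamma)$. Moreover, for every live inner vertex $v$,
\[
\beta_v(t+1)-\sigma_v(t)=-2\theta(1-\theta)h\gamma+O(h^2\gamma).
\]
\end{lemma}

\begin{proof}
Let $\eta=h(\gamma+\omega+\chi)$, which is $O(h)$ by Lemma~\ref{lem:rates}. For a live edge $e=uv$, compare
\[
\frac{\Delta x_e}{p_e}=\delta\phi_u-(1-\delta)\frac{x_e}{p_e}
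\qquad\text{with}\qquad
\frac{\Delta\bar X}{\bar P}=\delta\bar\phi-(1-\delta)\bar z .
\]
By \eqref{eq:ref}, $\Delta x_e/p_e=\theta\gamma+O(\eta)$, and likewise $\Delta y_e/p_e=(1-\theta)\gamma+O(\eta)$. The other edges at a live vertex $v$ are negligible by Lemma~\ref{lem:live}, so
\begin{equation}\label{eq:incr}
\Delta X_v=P_v^-\bigl(\theta\gamma+O(\eta)\bigr),\qquad
\Delta Y_v=P_v^+\bigl((1-\theta)\gamma+O(\eta)\bigr).
\end{equation}
For live inner $v$, \eqref{eq:totals} gives $P_v^-(t+1)-P_v^+(t)=\Delta X_v(t-1)+\Delta X_v(t)+O_*(\delta^t)$. Also $\beta_v(t+1)=\sigma_v(t)P_v^+(t)/P_v^-(t+1)$. Using \eqref{eq:incr} and symmetry, we get
\begin{equation}\label{eq:pass}
\begin{split}
\beta_v(t+1)&=\sigma_v(t)\bigl(1-2\theta\gamma+O(\eta(t-1)+\eta(t))\bigr),\\
\phi_v(t+1)&=\rho_v(t)\bigl(1-2(1-\theta)\gamma+O(\eta(t-1)+\eta(t))\bigr).
\end{split}
\end{equation}

Next, sum $y_e$ over the live edges, once by tails and once by heads. By Fact~\ref{fact:hidden} and Lemma~\ref{lem:live},
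\[
Y_s(t)+\sum_vY_v(t)=\bar Y(t)+\sum_vY_v(t-1)+o(\gamma\bar P),
\]
where $v$ ranges over the live inner vertices. Since $P_s^+=\bar X+Y_s+O_*(\delta^t)$, \eqref{eq:incr} shows that $P_s^+/\bar P=1+O(\gamma+\eta(t-1))$. The same estimate therefore holds for $\phi_s/\bar\phi$, and by symmetry for $\beta_d/\bar\beta$.

Up to $o(\gamma)$, the rates $\rho_v$ and $\sigma_v$ are averages of $\phi$ and $\beta$ over live edges. So \eqref{eq:pass} carries these estimates from the terminals to all live vertices in fewer than $n$ steps. With $\tilde\omega=\omega/\gamma$ and $\tilde\chi=\chi/\gamma$, the result is
\begin{equation}\label{eq:omega}
\tilde\omega(t)\le C+Ch\max_{t-2n\le\tau\le t}\bigl(\tilde\omega(\tau)+\tilde\chi(\tau)\bigr).
\end{equation}

The ratio $z=x_{uv}/p_{uv}\in[0,1]$ evolves by $z\mapsto(z+\phi_u)/(1+\phi_u+\beta_v)$, and $\bar z$ evolves by the same rule with $\bar\phi,\bar\beta$. This map is $1$-Lipschitz in each rate, and $\bar\phi+\bar\beta\ge h$ for large $t$. Hence $\chi(t+1)\le\chi(t)/(1+h)+h\omega(t)$, and so
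\begin{equation}\label{eq:chi}
\tilde\chi(t+1)\le(1-h/2)\,\tilde\chi(t)+2h\,\tilde\omega(t).
\end{equation}

Let $\Omega_N=\max_{1\le t\le N}\tilde\omega(t)$. By \eqref{eq:chi}, $\tilde\chi(t)\le4\Omega_N+O_*(1)$ for $t\le N$. Then \eqref{eq:omega} gives $\Omega_N\le Ch\,\Omega_N+O_*(1)$, so both sequences are bounded. Taking upper limits in the two inequalities gives $\limsup\tilde\chi\le4\limsup\tilde\omega\le C$. This is the first claim. It implies $\eta=O(h\gamma)$ and $\sigma_v=(1-\theta)h+O(h^2)$, and the second claim follows from \eqref{eq:pass}.
\end{proof}

\parag{Convergence proof.}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
On a live edge $uv$, Lemmas~\ref{lem:live} and~\ref{lem:flat} give $\beta_v-\sigma_u=O(h\gamma)$. So by \eqref{eq:log}, $\Delta\ln\pi^+_{uv}=\beta_v-\sigma_u+O(h^2\gamma)$. For an $s$--$d$ path $Q$ let $\Pi_Q=\prod_{e\in Q}\pi_e^+$. We sum over its edges and over time, group by vertex, and apply Lemma~\ref{lem:flat}:
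\[
\ln\Pi_Q(N)=\sum_{t<N}(\beta_d-\sigma_s)
-\bigl(2\theta(1-\theta)(|Q|-1)+O(h)\bigr)\,h\sum_{t<N}\gamma+O_*(1).
\]
The first sum does not depend on $Q$. Hence, for small $h$ and $Q\ne Q^\star$,
\[
\ln\Pi_Q(N)\le\ln\Pi_{Q^\star}(N)-ch\sum_{t<N}\gamma+O_*(1)\longrightarrow-\infty .
\]
By Lemma~\ref{lem:live}, $\sum_Q\Pi_Q\to1$. Therefore $\Pi_{Q^\star}\to1$. The argument for $\pi^-$ is symmetric.
\end{proof}

\section{Example for Non-convergence of the Ant Dynamics}\label{sec:example}

We now disprove Conjecture~\ref{conj}. The graph $G(L,T,K)$ is the union of
\begin{itemize}
\item the path $Q^\star=(s,u,v,d)$,
\item a path $Q$ from $s$ to $d$ with $L$ edges,
\item $K$ \emph{return paths} from $v$ to $u$, each with $T-1$ edges.
\end{itemize}
The interior vertices of all these paths are distinct. Each return path forms a cycle of length $T$ with the edge $uv$, and the only $s$--$d$ paths are $Q^\star$ and $Q$. The \emph{clean state} has $p_e=1$ on all edges and no flow at inner vertices.

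\begin{theorem}\label{thm:example}
For every $\delta\in(0,1)$ and $L\ge4$ there are $T,K$ and $\eps>0$ with the following property. In $G(L,T,K)$, let all inner vertices have the same leakage $l\in[0,\eps]$. Let $f_s(t)=b_d(t)=g(t)$, where $g(0)=1$ and $1\le g(t+1)/g(t)\le1+\eps$ for all $t$. Then, from every initial state within $\eps$ of the clean state in each coordinate, the dynamics converges to $Q$ exponentially fast.
\end{theorem}

Taking $l>0$ and $g\equiv1$ refutes the conjecture in (R1). Taking $l=0$ with $g=\alpha^t$ or $g=1+\kappa t$ refutes it in (R2) and (R3).

The mechanism is as follows. The first ants on $Q^\star$ turn into the return paths and form two pulses, which circulate in opposite directions and cross on $uv$. In each round the forward pulse reaches $u$ first and marks the return paths. The backward pulse follows this mark and not the edge $su$. The mirror image happens at $v$. Hence $su$ and $vd$ fade, and they fade faster than the pulses do.

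\parag{The recursions.}
Put $a=1-l$ and
\[
(e,S,R,M)=(p_{su},P_s^+,P_u^-,\hat f_u),\qquad
(e',S',R',M')=(p_{vd},P_d^-,P_v^+,\hat b_v).
\]
We take $T\ge L$. Since $uv$ is the only edge leaving $u$ and the only edge entering $v$, we have $b_u(t)=a^2M'(t-2)$. For $t\ge T$ the dynamics gives
\begin{align}
M(t)&=a^TM(t-T)\Bigl(1-\frac{e'}{R'}(t-T+2)\Bigr)+g(t)\frac{e(t)}{S(t)},\label{eq:M}\\
R(t+1)&=\delta\bigl(R(t)+M(t)+a^2M'(t-2)\bigr),\label{eq:R}\\
S(t+1)&=\delta\Bigl(S(t)+g(t)+H(t)+a^2M'(t-2)\frac{e(t)}{R(t)}\Bigr),\label{eq:S}\\
e(t+1)&=\delta\,e(t)\Bigl(1+\frac{g(t)}{S(t)}+\frac{a^2M'(t-2)}{R(t)}\Bigr).\label{eq:e}
\end{align}
Here $H(t)=a^{L-1}g(t-L+1)\bigl(1-\frac{e'}{S'}(t-L+1)\bigr)$ is the backward flow on the first edge of $Q$. The same equations hold with primed and unprimed letters exchanged. From the clean state they hold for all $t\ge0$, if flows at negative times are read as zero.

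\parag{Formation of the pulses.}
Start from the clean state with $a=1$ and $g\equiv1$, so that primed and unprimed quantities agree. Let $K\to\infty$ with $t$ fixed. Then $R(t)\ge\delta^tK\to\infty$, while $e$ and $M$ stay bounded. Hence $S$, $z=e/S$ and $M$ converge to the solution of the \emph{limit system}
\[
S(t+1)=\delta\,(S+1+H),\qquad
z(t+1)=z(t)\,\frac{S+1}{S+1+H},\qquad
M(t)=\sum_{j\ge0}z(t-jT).
\]
Here $S(0)=2$, $z(0)=1/2$, and $z(t)=0$ for $t<0$. Also $H(t)=0$ for $t<L-1$, and $H(t)=1-z(t-L+1)$ afterwards.

The sequences $S$ and $z$ of the limit system do not depend on $T$. The first is bounded and the second is non-increasing for $t\ge0$. So $H\ge1/2$ for $t\ge L-1$, and $z$ decays exponentially. It follows that
\[
S(t)\to S_\infty=\frac{2\delta}{1-\delta},\qquad
\frac{z(t+1)}{z(t)}\to q=\frac{1+\delta}2=\delta\Bigl(1+\frac1{S_\infty}\Bigr).
\]
Define the positive $T$-periodic sequences
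\[
m(t)=\sum_{j\in\mathbb Z}z(t+jT),\qquad
r(t)=\sum_{i\ge1}\delta^i\bigl(m(t-i)+m(t-i-2)\bigr),\qquad
\psi(t)=q+\delta\,\frac{m(t-2)}{r(t)} .
\]
In the limit system $M(t)-m(t)\to0$. Also $r(t+1)=\delta(r(t)+m(t)+m(t-2))$. Thus $m$ is the shape of the pulses, $r$ is the pheromone they sustain, and $\psi$ is the resulting factor in \eqref{eq:e}.

\begin{lemma}\label{lem:product}
If $T$ is large enough, then $\prod_{t=0}^{T-1}\psi(t)<1$.
\end{lemma}

\begin{proof}
Since $r(t)\ge\delta^2m(t-2)$, we always have $\psi\le1+1/\delta$. For every $\mu>0$ there is $j_0$, independent of $T$, with $|z(j+1)/z(j)-q|\le\mu$ for $j\ge j_0$. For $0\le j<T$ we have $m(j)=\sum_{i\ge0}z(j+iT)$. Hence $|m(j+1)/m(j)-q|\le\mu$ for $j_0\le j\le T-2$.

If all these ratios were exactly $q$, then $r(t)/m(t-2)$ would equal
\[
\sum_{i\ge1}\delta^i(q^{2-i}+q^{-i})=(1+q^2)\frac{\delta}{q-\delta}>\frac{\delta}{1-q},
\]
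where we used $q-\delta=1-q$. Choose a finite partial sum that still exceeds $\delta/(1-q)$, and then choose $\mu$ small. This gives $j_1$ and $\Sigma>\delta/(1-q)$, both independent of $T$, such that $r(t)\ge\Sigma\,m(t-2)$ for $j_1\le t<T$. For these $t$ we have $\psi(t)\le q+\delta/\Sigma<1$. So the product is at most $(1+1/\delta)^{j_1}(q+\delta/\Sigma)^{T-j_1}$, which tends to $0$.
\end{proof}

\parag{Persistence of the pulses.}
Fix such a $T\ge L$. Choose $\eta\in(0,1)$ so small that
\[
\prod_{t=0}^{T-1}\frac{1+\eta}{1-\eta}\,\psi(t)=\lambda^T\qquad\text{with }\lambda<1 .
\]
We return to the true dynamics and consider the conditions
\begin{equation}\label{eq:trap}
\Bigl|\frac{M(t)}{a^tm(t)}-1\Bigr|\le\eta,\qquad
R(t)\ge(1-\eta)\,a^tr(t),\qquad
S(t)\ge(1-\eta)\,S_\infty\,g(t),
\end{equation}
always together with their primed versions.

\begin{lemma}\label{lem:trap}
There is $\zeta>0$, independent of $K$, such that the following holds for every $t_0\ge0$ and all sufficiently small $\eps$. Suppose that for $t_0\le t\le t_0+T$ we have $e,e'\le\zeta$, and that \eqref{eq:trap} holds with $\eta/2$ in place of $\eta$ in its first condition. Then \eqref{eq:trap} holds for all $t\ge t_0$, and $e,e'$ decay exponentially.
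\end{lemma}

\begin{proof}
The constants $C_1,C_2,C_3$ below depend only on $\delta,L,T,\eta$. Suppose that \eqref{eq:trap} holds on $[t_0,t]$, where $t\ge t_0+T$. For $t_0+T\le\tau\le t$, \eqref{eq:e} gives $e(\tau+1)\le\frac{1+\eta}{1-\eta}\psi(\tau)e(\tau)$, and likewise for $e'$. Hence
\begin{equation}\label{eq:decay}
e(\tau),\,e'(\tau)\le C_1\zeta\lambda^{\tau-t_0}\qquad(t_0\le\tau\le t+1).
\end{equation}
We verify \eqref{eq:trap} at time $t+1$. The primed conditions are verified in the same way.

First, \eqref{eq:R} gives $R(t+1)\ge(1-\eta)a^tr(t+1)$, which suffices because $a\le1$.

Second, if $\zeta$ and $\eps$ are small, then
\[
H(t)\ge\Bigl(\frac{1-\eps}{1+\eps}\Bigr)^{L}(1-C_2\zeta)\,g(t)\ge(1-\eta)\,g(t).
\]
Since $\delta(S_\infty+2)=S_\infty$, \eqref{eq:S} gives $S(t+1)\ge\bigl((1-\eta)S_\infty+\delta\eta\bigr)g(t)$. This is at least $(1-\eta)S_\infty\,g(t+1)$ when $\eps S_\infty\le\delta\eta$.

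Third, for $t_0+T<\tau\le t+1$, \eqref{eq:M} and \eqref{eq:decay} give
\[
\bigl|a^{-\tau}M(\tau)-a^{-(\tau-T)}M(\tau-T)\bigr|\le C_3\,\zeta\,a^{-\tau}\lambda^{\tau-t_0}.
\]
Take $\eps$ so small that $a\ge\sqrt\lambda$ and $a^{t_0}\ge1/2$. The right-hand sides then sum to at most $2C_3\zeta/(1-\sqrt\lambda)$, which is at most $\frac\eta2\min m$ for small $\zeta$. Telescoping from $t+1$ back to $[t_0,t_0+T]$ in steps of $T$ gives the first condition at time $t+1$. This completes the induction, and \eqref{eq:decay} holds for all $\tau\ge t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Fix $T,\eta,\zeta$ as above. In the limit system $e=zS\to0$, $M/m\to1$ and $S\to S_\infty$. So there is $t_0$ for which it satisfies the hypotheses of Lemma~\ref{lem:trap} on $e,M,S$ with strict inequalities.

These hypotheses involve only finitely many times. We can therefore fix $K$ so large that the true dynamics from the clean state, with $a=1$ and $g\equiv1$, satisfies them strictly, and also satisfies $R(t)\ge\delta^tK>r(t)$ for $t\le t_0+T$. The trajectory up to time $t_0+T$ depends continuously on the initial state, on $a$ and on $g$. Hence the hypotheses persist for all small $\eps$.

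By Lemma~\ref{lem:trap}, $\pi^+_{su}=e/S$ and $\pi^-_{vd}=e'/S'$ decay exponentially. So $\pi^+$ on the first edge of $Q$ and $\pi^-$ on its last edge tend to $1$ exponentially fast. All other ratios $\pi^\pm$ on $Q$ are identically $1$.
\end{proof}

The example uses directed cycles. We leave open whether damping is needed on acyclic graphs, and whether Theorem~\ref{thm:growth} extends to graphs with cycles.

\end{document}
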